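\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\cltw}{\mbox{\bf CL12}}
\newcommand{\clg}{\mbox{\bf CL12G}}
\newcommand{\clf}{\mbox{\bf CL15}}
\newcommand{\Chall}{\mbox{\large$\sqcap$}}
\newcommand{\Chex}{\mbox{\large$\sqcup$}}
\newcommand{\brec}{\mbox{\raisebox{-0.05cm}{$\circ$}\hspace{-0.13cm}\raisebox{0.16cm}{\tiny$\mid$}\hspace{2pt}}}
\newcommand{\cobrec}{\mbox{\raisebox{0.12cm}{$\circ$}\hspace{-0.13cm}\raisebox{0.02cm}{\tiny$\mid$}\hspace{2pt}}}
\newcommand{\parrec}{\mbox{\raisebox{-0.01cm}{\scriptsize$\wedge$}\hspace{-4pt}\raisebox{0.16cm}{\tiny$\mid$}\hspace{2pt}}}
\newcommand{\coparrec}{\mbox{\raisebox{0.12cm}{\scriptsize$\vee$}\hspace{-4pt}\raisebox{0.02cm}{\tiny$\mid$}\hspace{2pt}}}
\newcommand{\bred}{\mathrel{\circ\!\!-}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\Init}{\mathit{Init}}
\newcommand{\out}{\mathrm{out}}

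\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{General letters and the limits of axiomatizability\\ in computability logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\em Computability logic} (CL) treats formulas as games, and calls a formula uniformly valid when one machine wins it under all interpretations. Japaridze's system $\cltw$ axiomatizes the uniformly valid first-order sequents with elementary atoms. It does so both when the antecedent may be replicated only finitely often (dfb-reduction) and when replication is unrestricted (branching reduction). The present paper lifts the restriction to elementary atoms. For dfb-reduction, it gives a sound and complete system for sequents whose atoms stand for games of any depth. For branching reduction, it proves that no such system exists, even at the propositional level. The same method shows that the cirquent calculus $\clf$ is undecidable and that the propositional logic of parallel recurrence is not recursively enumerable. Finally, uniform validity in first-order CL with nested recurrences is shown to be $\Pi^2_1$-complete.
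\end{abstract}

\section{Introduction}

{\em Computability logic} (CL), founded by Japaridze \cite{Jap03}, reads a formula as a game between a machine $\top$ and its environment $\bot$. Where classical logic asks for truth, CL asks for an algorithmic winning strategy. A formula is {\em uniformly valid} if a single machine wins it however its nonlogical symbols are interpreted. We recall the definitions that we need; \cite{Japfin} is a fuller introduction.

The language of CL has {\em elementary} letters, which stand for predicates, and {\em general} letters, which stand for games. The logic on which CL-based applied theories rest, $\cltw$, has only the first sort. The main theorem of \cite{Japtowards} says that $\cltw$ is sound and complete when its sequents are read as {\em dfb-reductions}, in which the machine may replicate the antecedent finitely many times. This was strengthened in \cite{lbcs} to {\em branching reduction} $\bred$, which has no such limit, and to polynomial time solutions. Further complexity measures were treated in \cite{cl12}. General letters have been handled in other fragments. The system {\bf CL4} \cite{Japtcs2} has them, but does not allow resources to be reused. The system $\clf$ \cite{taming1,taming2} has them together with branching recurrence $\brec$ and its dual $\cobrec$, but has no quantifiers or choice operators. The surveys \cite{survey,fund} ask whether $\cltw$ can be extended to general letters or to nested recurrences. They also ask whether $\clf$ is decidable, and whether it has counterparts with choice connectives or with parallel recurrence $\parrec$.

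The first part of this paper extends the theorem of \cite{Japtowards} to general letters. Only one rule has to change. The resulting system $\clg$ is sound and complete for dfb-reduction, and solutions can be extracted from its proofs (Theorem \ref{main}).

One would next want the same theorem for $\bred$, since the two reductions have the same logic over elementary letters. The second part of the paper shows that this is impossible, and answers the other questions as well.
\begin{itemize}
\item With general letters, the uniformly valid $\bred$-sequents form a $\Pi^0_2$-hard set, even without quantifiers (Theorem \ref{branching}). So propositional CL in the signature $\{\neg,\wedge,\vee,\sqcap,\sqcup,\brec,\cobrec\}$ has no recursive axiomatization.
\item $\clf$ is undecidable (Theorem \ref{undec}). The logic of $\{\neg,\wedge,\vee,\parrec,\coparrec\}$ is $\Pi^0_2$-hard (Theorem \ref{parallel}).
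\item First-order uniform validity with nested recurrences is $\Pi^2_1$-complete. Hardness holds for $\cltw$-sequents with one added occurrence of $\cobrec$ (Theorem \ref{third}).
\end{itemize}
A tentative argument for the decidability of $\clf$ was offered in \cite{Spa}; Theorem \ref{undec} rules out a decision procedure for the full system. It also contrasts with the decidability of propositional affine logic \cite{Kop}. For the two $\Pi^0_2$-hard propositional logics we prove only the lower bound, and their exact complexity is left open.

Several of our tools come from earlier work. Pairing opposite occurrences of a letter goes back to Blass's binary tautologies \cite{Bla92} and to the matching rule of \cite{Japtocl2,Japtcs2}. The overall plan of our completeness proof is that of \cite{Japtowards}. Environments that keep playing new numbers in enumeration games are used in \cite{Japsep,taming2}. The ability of $\parrec$ to collect infinitely many outputs appears in the production principles of \cite{Japsep}; see also \cite{XuLiu}. Counter machines were used to prove the undecidability of linear logic in \cite{LMSS}, with a different zero test.

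\section{General letters under reduction, informally}\label{informal}

A machine that knows nothing about a game $P$ can win $\neg P\vee P$ by copying the environment's moves from each disjunct into the other. Let us say that it {\em links} the two occurrences. A link is a commitment: the moves copied into an occurrence may make it useless for any other partner. Consider
\begin{equation}\label{seed}
\neg P\ \vee\ (a\wedge P)\ \vee\ \bigl(\neg a\wedge(\neg p\sqcap p)\bigr)\ \vee\ \bigl((a\vee(p\wedge P))\sqcup(a\vee(\neg p\wedge P))\bigr),
\end{equation}
where $a,p$ are elementary. The machine should not make its $\sqcup$-choice before the environment has made its $\sqcap$-choice. While waiting it has to allow for $a$ being true, so it must link $\neg P$ with the first $P$. After the two choices it needs $\neg P$ for another $P$, but by then it is too late. A proof system must therefore remember links. Ours does so by giving a linked pair a new general letter. Later replicas of the two occurrences can be linked with each other, and with nothing else.

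With infinitely many replications the machine can avoid making so definite a commitment. It can keep a link running with a lag, while splitting off a spare copy in each round. If the environment never moves, the link is complete in the limit. If the environment moves in round $n$, the machine holds $n$ spares. Each of them can be linked with its neighbours, and the oldest is entirely uncommitted. The machine can thus get around its commitment, but only through a chain whose length the environment has picked. In Section \ref{sbranch} every step of this chain costs one output of a given program. The machine then wins exactly when that program has infinitely many outputs.

\section{The two reductions and other concepts defined formally}

A {\bf run} is a sequence of moves, each labeled with a player. A game specifies which runs are legal and who wins each legal run. A run whose first illegal move is made by player $\wp$ is {\bf $\wp$-illegal}, and is lost by $\wp$. A run $\Delta$ is a {\bf $\wp$-delay} of $\Gamma$ if each player makes the same sequence of moves in both and, whenever the $k$th move of $\wp$ follows the $n$th move of the other player in $\Gamma$, it does so in $\Delta$. A game is {\bf static} if, for either $\wp$, the properties of being won by $\wp$ and of not being $\wp$-illegal both pass from runs to their $\wp$-delays.

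Negation switches the players' roles. In $A\wedge B$ and $A\vee B$ both games are played, and $\top$ must win both or one, respectively. In $A\sqcap B$ the environment picks a component, and in $\Chall xA(x)$ it picks a constant for $x$; it loses if it makes no choice. The operations $\sqcup$ and $\Chex$ are dual. The games $\forall xA(x)$ and $\exists xA(x)$ have the legal runs of $A(x)$, which must not depend on $x$. A run is won by $\top$ if it is so for all values of $x$, or for some value, respectively. The {\bf parallel recurrence} $\parrec A$ is $A\wedge A\wedge\cdots$, and $\coparrec A=\neg\parrec\neg A$.

A play of the {\bf branching recurrence} $\brec A$ builds a tree of bit strings, starting from the root alone. Player $\bot$ may {\bf replicate} a leaf $w$, which gives it the children $w0$ and $w1$. Either player may make a move of $A$ at any existing node. A {\bf thread} is a maximal branch, finite or infinite, of the eventual tree. Its run consists of the moves made at its nodes. Legality requires all these runs to be legal, and $\top$ wins iff it wins all of them. We put $\cobrec A=\neg\brec\neg A$.

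\begin{definition}
The {\bf branching reduction} $A_1,\ldots,A_n\bred B$ is the game $\brec A_1\wedge\cdots\wedge\brec A_n\rightarrow B$. The {\bf dfb-reduction} of $B$ to $A_1,\ldots,A_n$ is the same game, except that $\top$ loses every legal run in which it replicates infinitely often.\footnote{In \cite{Japtowards} all the $A_i$ hang on one tree. This changes addresses, and lets a single move stand for a block of moves in several $A_i$. Our arguments are not affected.}
\end{definition}

Our machines are the HPMs of \cite{Jap03}. These are Turing machines that see the run and make at most one move per step. The environment may make finitely many moves between steps, and need not follow an algorithm. When a strategy looks at the position, it reads a finite initial segment of the run that contains all its own moves. Every move is read eventually.

\section{Formulas and sequents}

Terms are built from variables, constants $0,1,2,\ldots$ and function letters. Atoms are $\top$, $\bot$, equations, elementary atoms $p(\vec t\,)$ and general atoms $P(\vec t\,)$. {\bf Formulas} are built from atoms and negated atoms by $\wedge,\vee,\forall,\exists$ and the {\bf choice operators} $\sqcap,\sqcup,\Chall,\Chex$. Other uses of $\neg$ and $\rightarrow$ are the usual abbreviations, and $\rightarrow$ binds most weakly. A {\bf sequent} is an expression $E_1,\ldots,E_n\Rightarrow F$, where $n\geq0$ and the formulas are closed. The free variables allowed in \cite{Japtowards} can be treated as new constants.

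As in \cite{lbcs}, an {\bf interpretation} provides a nonempty set of individuals, a denotation for each constant, and functions and predicates for the function and elementary letters. The symbol $=$ means identity. To a general letter and each tuple of individuals of the right length, it assigns a static game. The legal runs of this game must not depend on the tuple. This is the usual unistructurality requirement, and makes blind quantification meaningful. The interpretations of \cite{Japtowards} correspond to those in which every individual has a name.

A sequent is {\bf dfb-valid} if one machine wins it under every interpretation when $\Rightarrow$ is read as dfb-reduction. It is {\bf b-valid} if the same holds when $\Rightarrow$ is read as $\bred$. The first property implies the second.

An occurrence is a {\bf surface} occurrence if it is not in the scope of a choice operator. During a play, occurrences come to the surface as choices are made. An occurrence of a general atom, taken in the succedent or in a particular leaf or thread of the antecedent, is a {\bf port}. It is an {\bf inlet} if it is unnegated in the succedent or negated in the antecedent. Otherwise it is an {\bf outlet}. Thus an antecedent formula $P\rightarrow Q$ has the inlet $P$ and the outlet $Q$. In the game assigned to the letter, the machine has the role of $\top$ at inlets and the role of $\bot$ at outlets.

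We write $m(o)$ and $e(o)$ for the sequences of moves made in a port $o$ by the machine and by the environment. These include the moves inherited from ancestor nodes. The {\bf value} of a port with letter $P$ is the predicate that holds of $\vec a$ iff the run in the port is a $\top$-won run of $P(\vec a)$.

Given a legal run, perform the choices made in the succedent and in each thread. Replace the remaining surface $\sqcap$- and $\Chall$-subformulas by $\top$, and the remaining surface $\sqcup$- and $\Chex$-subformulas by $\bot$. Read each remaining general atom as the value of its port. This makes the succedent and each thread true or false. By the definitions of the operations, {\em the machine wins the branching reduction iff the succedent is true or some thread is false.} Enlarging the value of an inlet, or shrinking that of an outlet, can only help the machine.

\section{Some properties of copying}

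Consider an outlet $o$ and an inlet $o'$ with the same letter. They are {\bf coherent} if $m(o)$ is a prefix of $e(o')$, $m(o')$ is a prefix of $e(o)$, and each of these moves of the machine was made after the corresponding move of the environment. Coherence survives replications and further moves by the environment. Two such ports in which the machine has not moved are coherent. The ports are {\bf wired} if, over the whole run, $m(o)=e(o')$ and $m(o')=e(o)$. To {\bf link} a coherent pair is to keep copying the missing moves in both directions.

\begin{lemma}\label{copy}
\begin{enumerate}
\item[(a)] If the machine moves in a port of a leaf or of the succedent, and after the move this port is coherent with another such port, then the move is not the first illegal move of the play.
\item[(b)] If an outlet and an inlet are coherent and wired in a legal run, then the value of the outlet implies the value of the inlet, at every tuple.
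\end{enumerate}
\end{lemma}

\begin{proof}
(b) Let $\Gamma$ be the run in the outlet and $\Delta$ the run in the inlet, both viewed as runs of the game assigned to the letter. Each player has the same sequence of moves in both. The $\top$-moves are originals in $\Gamma$ and copies in $\Delta$, and the reverse holds for the $\bot$-moves. Suppose the $k$th $\top$-move follows the $n$th $\bot$-move in $\Gamma$. In $\Delta$ the former was made still later and the latter still earlier, so their order is the same. Hence $\Delta$ is a $\top$-delay of $\Gamma$, and the static property applies.

(a) Suppose the first illegal move is made by the machine in the inlet. At that moment $\Delta$ is $\top$-illegal and $\Gamma$ is legal. Append the missing copies to both, obtaining $\Delta^+$ and $\Gamma^+$. Only $\bot$-moves are appended to $\Gamma$, so $\Gamma^+$ is not $\top$-illegal. As in (b), $\Delta^+$ is a $\top$-delay of $\Gamma^+$, so it is not $\top$-illegal either. But it extends $\Delta$, which is a contradiction. The case of the outlet is symmetric.
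\end{proof}

An {\bf enumeration game} is a game whose legal moves, for either player at any time, are the numerals, and whose winner depends only on the two players' sequences of moves. Such games are static. We say that the environment {\bf marks} if, after each step of the machine, it plays a numeral in every surface port of the succedent and of every current leaf, and never uses a numeral twice. These moves are {\bf marks}. The {\bf site} of a mark is the occurrence in which it was played, together with the node. A mark belongs to $e(o)$ exactly when $o$ is that occurrence, taken in the succedent or in a thread through that node.

\begin{lemma}\label{mark}
Suppose the environment marks, and the run is legal when general letters stand for enumeration games. Consider the ports of the succedent and of the threads that reach the surface. Each is wired to at most one other. Moreover, suppose predicates on some set of individuals are assigned to these ports, with wired ports receiving the same predicate. Then these predicates are the values of the ports under some interpretation of the general letters by enumeration games.
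\end{lemma}

\begin{proof}
Distinct ports $o$ have distinct sequences $e(o)$. Indeed, different occurrences share no marks, and the same occurrence receives different marks in two threads once the threads have parted. This gives the first claim.

Let the {\em profile} of $o$ be $(e(o),m(o))$ for an outlet and $(m(o),e(o))$ for an inlet. It lists the $\top$-moves and the $\bot$-moves of the run in the port. Distinct ports with the same letter and profile must be an outlet and an inlet, so they are wired. We may therefore declare a run of $P(\vec a)$ won by $\top$ iff its profile is that of a $P$-port whose assigned predicate holds of $\vec a$.
\end{proof}

A machine does not see the interpretation. To refute a proposed solution, we can therefore play against it with a marking environment and choose the values of the ports afterwards. In doing so we always assume that the machine moves legally, since otherwise it loses.

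\section{Logic $\clg$}

We use the following terminology for a sequent $Y=E_1,\ldots,E_n\Rightarrow F$.
\begin{enumerate}
\item The {\bf machine's occurrences} are the surface $\sqcup$- and $\Chex$-subformulas of the succedent and the surface $\sqcap$- and $\Chall$-subformulas of the antecedent. All other surface choice subformulas are the {\bf environment's occurrences}.
\item A {\bf component} of $H_0\sqcap H_1$ or $H_0\sqcup H_1$ is either $H_i$. A component of $\Chall xH(x)$ or $\Chex xH(x)$ is $H(c)$, for any constant $c$.
\item A {\bf matching} is a set of disjoint pairs, each consisting of a surface outlet and a surface inlet with the same letter.
\item For a matching $\mu$, the sequent $Y^\mu$ results from giving each pair of $\mu$ a general letter of its own, of the same arity and not occurring in $Y$.
\item The {\bf $\mu$-elementarization} of $Y$ results from $E_1\wedge\cdots\wedge E_n\rightarrow F$ as follows. In the $E_i$ and $F$, replace surface $\sqcap$- and $\Chall$-subformulas by $\top$, and surface $\sqcup$- and $\Chex$-subformulas by $\bot$. Give each pair of $\mu$ a new elementary letter of its own. Replace the atoms at the remaining inlets by $\bot$, and those at the remaining outlets by $\top$.
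\item $Y$ is {\bf $\mu$-stable} if its $\mu$-elementarization is classically valid.
\end{enumerate}

\begin{center}{\bf THE RULES OF $\clg$}\end{center}
\begin{description}
\item[Choose.] Infer $Y$ from the result of replacing one of the machine's occurrences in $Y$ by a component.
\item[Replicate.] Infer $\vec G,E,\vec K\Rightarrow F$ from $\vec G,E,\vec K,E\Rightarrow F$.
\item[Wait.] Infer $Y$ from a finite, possibly empty, set of premises, provided that the following holds for some matching $\mu$.
\begin{enumerate}
\item $Y$ is $\mu$-stable.
\item For each of the environment's occurrences headed by a connective, both results of replacing it in $Y^\mu$ by a component are premises.
\item For each of the environment's occurrences headed by a quantifier, the result of replacing it in $Y^\mu$ by its component $H(c)$ is a premise, for some constant $c$ not occurring in $Y$.
\end{enumerate}
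\end{description}

A {\bf proof} is a finite sequence of sequents, each following by a rule from earlier ones. Provability is recursively enumerable, because classical validity is. Without general letters, these are the rules of $\cltw$, with new constants in place of new variables.

\begin{example}
The sequent $P,P\Rightarrow P\wedge P$ follows by Wait from no premises, using a matching with two pairs. Replicate then gives $P\Rightarrow P\wedge P$. Formula (\ref{seed}) shows why Wait passes to $Y^\mu$. Had the premises been formed from $Y$ itself, we could prove (\ref{seed}) by matching $\neg P$ with the first $P$, and then with a different $P$ in the proof of each premise.
\end{example}

\section{The soundness and completeness of $\clg$}

\begin{theorem}\label{main}
A sequent is provable in $\clg$ iff it is dfb-valid. A machine that wins it under all interpretations can be effectively constructed from a proof. The equivalence also holds if only interpretations in which every individual has a name are admitted.
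\end{theorem}

\begin{proof}
{\em Soundness.} Fix a proof of $X$. We may assume that the environment does not make the first illegal move. Our machine keeps a current line $Y$ of the proof, a bijection between the antecedent formulas of $Y$ and the current leaves, and a map $\pi$ from the constants of $Y$ to constants. Initially $Y=X$ and $\pi$ is the identity. Two conditions are maintained.
\begin{enumerate}
\item[(i)] The formulas at the leaves and in the succedent result from those of $Y$ by applying $\pi$, by replacing each general letter of $Y$ with a letter of $X$, and possibly by making some choices that belong to the environment.
\item[(ii)] Any outlet and inlet that have the same letter in $Y$ are coherent. Ports not yet reached in the play count as having no moves.
\end{enumerate}
Both hold initially, and both survive moves by the environment. What the machine does depends on the rule by which $Y$ is derived.

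{\em Case 1: Choose.} By (i), the occurrence concerned is at the surface of the actual position and is unresolved. The machine makes the corresponding choice. If the rule uses a constant $c$, it plays $\pi(c)$, first setting $\pi(c)=0$ if $c$ does not occur in $Y$. It then passes to the premise.

{\em Case 2: Replicate.} The machine replicates the corresponding leaf and passes to the premise. The new ports inherit their runs, so (i) and (ii) persist.

{\em Case 3: Wait, with matching $\mu$.} The machine replaces $Y$ by $Y^\mu$, which preserves (i) and (ii). It links the pairs of $\mu$. This preserves (ii), since each pair is now alone with its letter. Meanwhile it watches the environment's occurrences in $Y$. When it finds that one has been resolved in the play, it stops copying and passes to the corresponding premise. For a quantifier, it lets $\pi$ send the new constant of that premise to the constant actually chosen.

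By Lemma \ref{copy}(a), the machine never makes the first illegal move. It always passes to earlier lines. Hence it replicates finitely often, and eventually stays in Case 3 forever, at some $Y$ with some $\mu$. None of the environment's occurrences in this $Y$ is ever resolved. So the final position is $Y$, up to $\pi$ and the renaming of letters, and the pairs of $\mu$ are coherent and wired.

The $\mu$-elementarization of $Y$ is valid, and remains valid after $\pi$ is applied. Interpret the elementary letter of each pair by the value of its outlet. By Lemma \ref{copy}(b), the value of its inlet is at least as large. Unmatched ports were given the values worst for the machine. By monotonicity, the machine wins.

\medskip
{\em Completeness.} Let $X$ be unprovable, and fix a machine. Our environment keeps an unprovable sequent $Y$, initially $X$. This sequent describes the current position, up to the order of the leaves and a renaming of general letters. Call an outlet and an inlet of $Y$ {\em committed} if the machine has played in each of them a mark whose site is the other. Here the site must be at the current leaf, or in the succedent. After each step of the machine, the environment does three things.
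\begin{enumerate}
\item If the machine has made a choice or a replication, it updates $Y$. A choice at an inner node counts as a choice in every leaf extending that node. The old $Y$ follows from the new one by Choose or Replicate, so the new one is unprovable.
\item It checks whether $Y$ is $\mu$-stable for some matching $\mu$ consisting of committed pairs. If so, then, since $Y$ is unprovable, one of the premises required by Wait for $\mu$ is unprovable. The environment makes the corresponding choice, playing the new constant in the case of a quantifier. It takes that premise as the new $Y$.
\item It marks.
\end{enumerate}

If the machine replicates infinitely often, it loses. Suppose it does not. After the last replication, every change of $Y$ removes a choice operator. So $Y$ is eventually constant; from now on $Y$ denotes its final value. Let $\nu$ be the set of wired pairs. By Lemma \ref{mark}, these pairs are disjoint.

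We claim that the members $o,o'$ of a wired pair have the same letter in $Y$. Follow their ancestors through the play. They start with the same letter, and letters change only in step 2. Suppose that in such a step the ancestor of $o$ is paired by $\mu$ with a port $\tilde o$. Then $m(o)$ contains a mark whose site is $\tilde o$. Since $m(o)=e(o')$, the port $\tilde o$ is the ancestor of $o'$. The same reasoning applies with $o$ and $o'$ exchanged. So the two ancestors either both keep their letter or both receive the same new one. This proves the claim, and $\nu$ is a matching of $Y$.

The environment keeps marking the final leaves and the succedent. Hence all pairs of $\nu$ are committed from some time on. Since step 2 no longer changes $Y$, this sequent is not $\nu$-stable. Take a countable structure in which its $\nu$-elementarization is false. Use the constants not occurring in $Y$ to name all individuals. Assign to each pair of $\nu$ the predicate that interprets its elementary letter. Assign the empty predicate to the other inlets, and the full predicate to the other outlets. Lemma \ref{mark} gives an interpretation under which these are the values, and under it the machine has lost.
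\end{proof}

\section{Counter machines}\label{scounter}

In this section and the next, formulas are propositional and all letters are general. Values of ports are thus truth values.

A {\bf counter program} $\cal C$ has finitely many states, an initial state $q_0$, and counters $1,\ldots,k$, initially zero. Each state $q$ has at most one instruction, of one of three kinds:
\begin{itemize}
\item increment counter $j$ and go to $r$;
\item if counter $j$ is positive, decrement it and go to $r$, and otherwise go to $r'$;
\item print a token and go to $r$.
\end{itemize}
Let $\out({\cal C})\leq\infty$ be the number of tokens printed. Counter programs simulate Turing machines \cite{Minsky}, so we can effectively find one that prints a token for each element of a given recursively enumerable set. Nonemptiness of such a set is $\Sigma^0_1$-complete and its infinity is $\Pi^0_2$-complete \cite{Rogers}. Hence $\out({\cal C})\geq1$ is $\Sigma^0_1$-hard and $\out({\cal C})=\infty$ is $\Pi^0_2$-hard.

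Let $\vec H_{\cal C}$ be the following list of antecedent formulas. It has an Inc formula for each instruction of the first kind, a Dec and a Zero formula for each instruction of the second kind, a Print formula for each instruction of the third kind, and Relay.
\[
\begin{array}{ll}
\mbox{Inc}_j: & \s M_q\rightarrow \s C_j\wedge\bigl(\s Z_j\rightarrow \s V\wedge(\s Z_j\vee(\s K_j\wedge \s X))\bigr)\wedge(\s V\vee\s X\rightarrow\s M_r)\\[2pt]
\mbox{Dec}_j: & \s M_q\wedge\s C_j\rightarrow\s M_r\wedge\neg\s K_j\\[2pt]
\mbox{Zero}_j: & \s M_q\wedge\s Z_j\rightarrow\s M_{r'}\wedge\s Z_j\\[2pt]
\mbox{Print}: & \s M_q\rightarrow\s M_r\wedge\s T\\[2pt]
\mbox{Relay}: & \s X\vee\s X\rightarrow\s X\wedge\s X
\end{array}
\]
Let $\Init$ be $\s M_{q_0}\wedge\s Z_1\wedge\cdots\wedge\s Z_k$. Its atoms will always be outlets.

Intuitively, $\s M$ carries control and $\s C_j$ is a unit of counter $j$. The letter $\s Z_j$ is a permission to pass a zero test. An increment may withhold this permission by asserting $\s K_j$, which only a decrement can refute. The receipt $\s V$ forces the permission to pass through every increment, and $\s X$ waives the receipt once a permission has been withheld.

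A {\bf network} consists of one copy of $\Init$, any set of copies of formulas of $\vec H_{\cal C}$, and a matching of their ports. A {\bf model} of it gives truth values to the ports so that all copies are true, and a matched inlet is true whenever its outlet is. The model is {\bf exact} if matched ports have equal values and unmatched inlets are false.

\begin{lemma}\label{counter}
\begin{enumerate}
\item[(a)] One can effectively build an increasing sequence of finite networks, one for each step of $\cal C$, such that the $t$th network has an unmatched $\s T$-outlet for each token printed in the first $t$ steps, and these outlets are true in all its models.
\item[(b)] If $\out({\cal C})$ is finite, every network has an exact model with at most $\out({\cal C})$ true $\s T$-outlets.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each step, add a copy of the formula that describes it. Starting from $\Init$, match the $\s M$-ports of consecutive copies. Likewise match the $\s Z_j$-ports of consecutive copies that have such ports. Match the $\s C_j$- and $\s K_j$-inlets of a Dec$_j$ copy with the outlets of an earlier Inc$_j$ copy not yet used in this way. Call an Inc$_j$ copy {\em pending} until it is so used.

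Match the two $\s V$-ports of each Inc copy with each other, and add a Relay copy for it. The inlets of this relay are matched with the $\s X$-outlet of the Inc copy and with the first outlet of the previous relay, if there is one. Its second outlet is matched with the $\s X$-inlet of the Inc copy. Consequently, in a model, a true $\s X$-outlet of an Inc copy makes the $\s X$-inlets of all later Inc copies true.

Fix a model. We show by induction that after each step the latest $\s M$-outlet and all $\s C$- and $\s T$-outlets so far are true, and that for each $j$:
\begin{quote}
either the latest $\s Z_j$-outlet is true, or some pending Inc$_j$ copy has true $\s K_j$- and $\s X$-outlets.
\end{quote}
At an increment, if the $\s Z_j$-inlet is true, then so is $\s V$, and the new copy secures one of the two alternatives. Otherwise the second alternative holds and persists, and the $\s X$-inlet is true. In both cases the $\s M$- and $\s C_j$-outlets are true. At a decrement, the premise is true. So the $\s M$-outlet is true, and the $\s K_j$-outlet of the Inc$_j$ copy being used is false. That copy is therefore not a witness to the second alternative. At a zero test no Inc$_j$ copy is pending, so the first alternative holds and the premise is true. Printing is immediate.

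\medskip
(b) Identify matched ports. We shall {\em challenge} at most one Inc copy. Read $\s Z_j\vee(\s K_j\wedge\s X)$ as $\s K_j\wedge\s X$ in a challenged copy, and as $\s Z_j$ in the others. Ignore the conjuncts $\neg\s K_j$. The copies then become monotone rules for deriving ports. Apply these rules in stages, starting from the outlets of $\Init$, and make exactly the derived ports true. This is an exact model provided that the ignored conjuncts are satisfied where required.

Following the $\s M$-ports from $\Init$ gives a finite or infinite sequence $c_1,c_2,\ldots$ of distinct copies. Say that a copy is {\em entered} when its $\s M$-inlet is derived, and {\em fires} when its $\s M$-outlet is derived. Only the $c_t$ can be entered, and they are entered in order. Outside $\Init$ and the relays, an outlet is derived only after its copy is entered. Hence:
\begin{quote}
$(*)$ A $\s C$- or $\s V$-outlet derived before $c_t$ fires belongs to one of $c_1,\ldots,c_t$.
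\end{quote}

First challenge nothing. No $\s K$- or $\s X$-port is derived, so we have an exact model. If the copies that fire describe an initial part of the computation of $\cal C$, this model is as required. Otherwise, let $c_s$ be the first copy that fires and departs from the computation. The letters $\s M_q$ ensure that it belongs to the right instruction. So it is either a decrement of a zero counter or a zero test of a positive counter.

The first is impossible. By $(*)$, each Dec$_j$ copy among $c_1,\ldots,c_s$ takes its $\s C_j$ from an earlier Inc$_j$ copy, and different Dec$_j$ copies take it from different ones. So $c_s$ is a Zero$_j$ copy, and $c_1,\ldots,c_{s-1}$ include more Inc$_j$ copies than Dec$_j$ copies. Pick among them an Inc$_j$ copy $c$ whose $\s K_j$-outlet is not matched with an inlet of $c_1,\ldots,c_{s-1}$.

Since no $\s X$ is derived, each Inc copy that fires has its $\s V$-inlet derived beforehand. By $(*)$ and induction along the sequence, this inlet is matched with the copy's own $\s V$-outlet, as all earlier $\s V$-outlets are taken. Thus the $\s Z_j$-inlet of $c$ is derived before $c$ fires, and hence before the $\s Z_j$-outlet of $c_s$ is derived. Now follow the $\s Z_j$-ports from $\Init$. They form a path. Only $\s Z_j$-ports on this path can be derived, and only in their order along it. Therefore both $c$ and $c_s$ lie on the path, and $c$ comes first.

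Now challenge $c$, and derive the ports afresh. The $\s Z_j$-outlet of $c$ is not derived. So the $\s Z_j$-inlet of $c_s$ is not derived either, and $c_s$ does not fire. Only $c_1,\ldots,c_s$ can be entered. The only $\s K$-outlet that can be derived is that of $c$, and its partner, if any, lies in a Dec copy that is not entered. We again have an exact model. Its true $\s T$-outlets lie in $c_1,\ldots,c_{s-1}$, which follow the computation, so there are at most $\out({\cal C})$ of them.
\end{proof}

\begin{theorem}\label{undec}
The system $\clf$ is undecidable. So is $\clg$, already for propositional sequents without choice operators.
\end{theorem}

\begin{proof}
Consider the sequent $\vec H_{\cal C}\Rightarrow\Init\rightarrow\s T$. Suppose $\out({\cal C})\geq1$. Take a network from Lemma \ref{counter}(a) with a $\s T$-outlet, and match this outlet with the $\s T$ of the succedent. The sequent with sufficiently many copies in its antecedent is stable for this matching. So our sequent is provable by Wait and Replicate, and it is dfb-valid and b-valid.

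Suppose $\out({\cal C})=0$. Play against any machine with a marking environment. The threads, $\Init$ and the wired pairs among their ports form a network. By Lemma \ref{counter}(b), it has an exact model in which all $\s T$-outlets are false. Make the $\s T$ of the succedent false as well. By Lemma \ref{mark}, the machine loses under some interpretation. So the sequent is not b-valid, and hence not provable.

Finally, $\clf$ proves exactly the uniformly valid propositional formulas built from general letters by $\neg,\wedge,\vee,\brec,\cobrec$ \cite{taming1,taming2}. Those papers use a version of $\brec$ that is equivalent to ours by \cite{face}. The branching reading of our sequent is such a formula, so $\clf$ proves it iff $\out({\cal C})\geq1$.
\end{proof}

\begin{theorem}\label{parallel}
The set of uniformly valid propositional formulas built from general letters by $\neg,\wedge,\vee,\parrec,\coparrec$ is $\Pi^0_2$-hard.
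\end{theorem}

\begin{proof}
Let $\vec H_{\cal C}=H_1,\ldots,H_l$, and consider
\[\parrec H_1\wedge\cdots\wedge\parrec H_l\wedge\Init\ \rightarrow\ \parrec\s T.\]
Lemmas \ref{copy} and \ref{mark} hold here, by the same proofs, with parallel copies in place of threads. After step $n$, the marking environment marks $\Init$ and the first $n$ copies in each recurrence.

If $\out({\cal C})=\infty$, the machine builds the networks of Lemma \ref{counter}(a) one after another, and links each pair as it appears. It links the $n$th $\s T$-outlet with the $n$th copy of $\s T$ in the consequent. If the antecedent is true, the values of the ports give a model of each network, so every copy of $\s T$ is true.

If $\out({\cal C})$ is finite, use a marking environment. Lemma \ref{counter}(b) makes the antecedent true with finitely many true $\s T$-outlets. Make a copy of $\s T$ in the consequent true only if it is wired to one of these. Some copy is then false, and Lemma \ref{mark} shows that the machine loses.
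\end{proof}

\section{The non-axiomatizability of branching reduction}\label{sbranch}

We now carry out the idea of Section \ref{informal}. Using new letters, together with $\s T$ and $\Init$ from Section \ref{scounter}, define
\begin{align*}
L&\ =\ \s R\vee\s T\rightarrow\bigl((\s S\vee\s B\rightarrow\s A\wedge\neg\s U)\wedge(\s A\vee\s U\rightarrow\s B\wedge\neg\s W)\bigr),\\
D_i&\ =\ \neg\s Y\wedge\neg\s Y\wedge(\s G_i\rightarrow\Init\wedge\neg\s A\wedge\neg\s B)\qquad(i=0,1),\\
E&\ =\ \s R\wedge\Bigl((\s U\wedge\s U\wedge\s Y)\vee\bigl(\s S\wedge((\s W\wedge\s Y)\vee(\s G_0\sqcup\s G_1))\bigr)\Bigr)\wedge(D_0\sqcap D_1).
\end{align*}
Let $X_{\cal C}$ be the sequent
\[L,\ \vec H_{\cal C}\ \Rightarrow\ \neg E.\]
The machine loses a legal run iff $E$ and all threads of the antecedent are true. The environment chooses between $\s G_0$ and $\s G_1$, and $\s G_0\sqcup\s G_1$ counts as false if it does not. The machine chooses between $D_0$ and $D_1$, and $D_0\sqcap D_1$ counts as true if it does not. In $L$, the only outlets are the $\s A$ in the first inner consequent and the $\s B$ in the second. We call the $\s A$- and $\s B$-inlets of $D_i$ the {\bf exits}.

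\begin{lemma}\label{ladder}
If $\out({\cal C})=\infty$, then $X_{\cal C}$ is b-valid.
\end{lemma}

\begin{proof}
For an $\s A$- or $\s B$-port $o$ of $L$, let $\bar o$ be the other port of $L$ with the same letter. In round $n=0,1,\ldots$ the machine does the following.
\begin{enumerate}
\item It replicates the leaf $1^n$ of $L$. Let $e_n(o)$ be the sequence of the environment's moves in port $o$ of this leaf before the replication.
\item In the leaf $1^{n+1}$, for each of the four $\s A$- and $\s B$-ports $o$, it extends $m(o)$ to $e_n(\bar o)$.
\item It pairs the outlets $\s R,\s S,\s U,\s U,\s W$ of $E$ with the corresponding five inlets of the leaf $1^{n+1}$, always in the same way. In these pairs it copies the moves seen so far.
\item If it sees that the environment has chosen some $\s G_i$, it ends the rounds.
\end{enumerate}
Lemma \ref{copy}(a) applies to all of this copying, and to all later copying. So we need only consider legal runs. Assume, for a contradiction, that $E$ and all threads are true.

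{\em Case 1: the environment never chooses.} In the thread $111\ldots$, the two $\s A$-ports are coherent and wired, and so are the two $\s B$-ports. The same holds for the five pairs of step 3. Lemma \ref{copy}(b) applies to all of these. As $\s R$ is true, both inner implications of this thread are true. As $E$ is true, either both of its $\s U$-outlets are true, or its $\s S$- and $\s W$-outlets are.

In the first case, the second implication makes the $\s B$-outlet true, and hence the $\s B$-inlet. The first implication then requires its $\s U$-inlet to be false, which it is not. In the second case, the first implication makes the $\s A$-outlet true, and hence the $\s A$-inlet. The second implication then requires the $\s W$-inlet to be false, which it is not.

{\em Case 2: the environment chooses $\s G_i$, and the last round is round $n-1$.} The leaves of $L$ are now $s_k=1^k0$ for $k<n$, and $s_n=1^n$. For an $\s A$- or $\s B$-port $o$ of $s_k$, the machine's sequence is $e_{k-1}(\bar o)$, where $e_{-1}$ is empty. For $k<n$, the environment's sequences in port $o$ of $s_k$ and of $s_{k+1}$ both begin with $e_k(o)$. Therefore port $o$ of $s_{k+1}$ is coherent with port $\bar o$ of $s_k$. The machine has made no moves in $s_0$, and none in any $\s T$-inlet.

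The machine now abandons its earlier pairs and chooses $D_i$. By replicating $\vec H_{\cal C}$, it sets up a network from Lemma \ref{counter}(a) with $n+1$ $\s T$-outlets, using the $\Init$ of $D_i$. It links the pairs of this network, and also the following pairs:
\begin{itemize}
\item the $\s T$-outlets with the $\s T$-inlets of $s_0,\ldots,s_n$;
\item the outlets $\s Y,\s Y,\s G_i$ of $E$ with the corresponding inlets of $D_i$;
\item the $\s S$-outlet of $E$ with the $\s S$-inlet of $s_n$;
\item the $\s A$-outlet of $s_n$ with the $\s A$-inlet of $s_{n-1}$, the $\s B$-outlet of $s_{n-1}$ with the $\s B$-inlet of $s_{n-2}$, and so on, alternating the letters;
\item the outlet of $s_0$ that comes next in this alternation with the exit that has its letter.
\end{itemize}
These pairs are disjoint and coherent.

Since $D_i$ is true, its $\s Y$-inlets are false, and hence so are the $\s Y$-outlets. Since $E$ is true, the outlets $\s S$ and $\s G_i$ are then true. So $\Init$ is true and both exits are false. By Lemma \ref{counter}(a), all $s_k$ have true $\s T$-inlets, and so their inner implications are true. Truth therefore passes from $\s S$ through $s_n,s_{n-1},\ldots,s_0$ to an exit. This is a contradiction.
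\end{proof}

\begin{lemma}\label{noladder}
If $\out({\cal C})$ is finite, then $X_{\cal C}$ is not b-valid.
\end{lemma}

\begin{proof}
Put $N=2\,\out({\cal C})+2$. Let $P_k$ be $\s A$ for even $k$ and $\s B$ for odd $k$. Call a position {\em deep} if the tree of $L$ has nodes $w_0,\ldots,w_N$, not necessarily distinct, such that:
\begin{itemize}
\item the machine has played, in the $\s S$-outlet of $E$, a mark whose site is the $\s S$-inlet at $w_0$;
\item for each $k<N$, the machine has played, in the $P_k$-outlet at $w_k$ or at an ancestor of $w_k$, a mark whose site is the $P_k$-inlet at $w_{k+1}$.
\end{itemize}

Fix a machine. Our environment marks. In addition, until it has made its choice, it acts as follows after each step. If the machine has chosen $D_i$, it chooses $\s G_{1-i}$. Otherwise, if the position is deep, it chooses $\s G_0$.

By Lemma \ref{mark}, it suffices to give values to the ports, equal on wired ports, that make $E$ and all threads true. We specify the true outlets. All other outlets are false, and an inlet is true iff it is wired to a true outlet. The $\s R$-outlet is always true. In Cases 1 and 2, all ports with letters from Section \ref{scounter} are false, which makes all threads of $\vec H_{\cal C}$ true.

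{\em Case 1: the environment never chooses.} Then the machine never chooses, and no position is deep. Any thread of $L$ whose $\s R$-inlet is not wired is true. If this covers all threads, make the outlets $\s U,\s U$ and the first $\s Y$ true, and we are done. Otherwise, let $u$ be the one remaining thread. In each of the following situations, the stated choice makes $E$ and $u$ true.
\begin{itemize}
\item The two $\s B$-ports of $u$ are not wired together. Make $\s U,\s U$, the first $\s Y$ and the $\s B$-outlet of $u$ true. In $u$, the first inner implication has a false antecedent and the second has a true consequent.
\item The $\s S$-outlet is not wired to $u$. Make $\s S,\s W$ and the second $\s Y$ true. Both inner implications of $u$ have false antecedents.
\item The two $\s A$-ports of $u$ are not wired together. Make $\s S,\s W$, the second $\s Y$ and the $\s A$-outlet of $u$ true. In $u$, the first inner implication has a true consequent and the second has a false antecedent.
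\end{itemize}

One of these situations must occur. Suppose instead that all three pairs are wired. Take a mark in the $P_{N-1}$-inlet of $u$, and let $w_N$ be the node of its site. At some time the machine plays this mark in the $P_{N-1}$-outlet, at a node $v$ of $u$. Take a mark placed after that time in the $P_{N-2}$-inlet of $u$, and let $w_{N-1}$ be the node of its site. Marks are placed at current leaves, so $w_{N-1}$ extends or equals $v$. Continue in this way. End with a mark in the $\s S$-inlet of $u$, which determines $w_0$ and which the machine eventually plays in the $\s S$-outlet. The position is then deep, a contradiction.

{\em Case 2: the environment chooses $\s G_j$, and the machine chooses $D_{1-j}$ or nothing.} Make $\s S$, $\s G_j$ and all $\s A$- and $\s B$-outlets true. In every thread of $L$, both inner consequents are true. The $\s Y$-inlets and the $\s G_{1-j}$-inlet of $D_{1-j}$, if present, are false. So $E$ is true.

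{\em Case 3: the environment chooses $\s G_0$ in a deep position, and the machine then chooses $D_0$.} The threads of $\vec H_{\cal C}$, the $\Init$ of $D_0$ and the wired pairs among their ports form a network. Give it the model of Lemma \ref{counter}(b). Make $\s S$ and $\s G_0$ true. Call a thread of $L$ {\em active} if its $\s R$- or $\s T$-inlet is true. There are at most $\out({\cal C})+1$ active threads, and all other threads of $L$ are true.

Define a walk as follows. Let $u_0$ be the thread whose inlet is wired to the $\s S$-outlet. If $u_k$ is defined and active, let $o_k$ be its $P_k$-outlet. If $o_k$ is wired to an inlet of a thread of $L$, let $u_{k+1}$ be that thread. The walk stops as soon as one of these objects is undefined. Among the $\s A$- and $\s B$-outlets, make exactly the $o_k$ true. All $\s U$- and $\s W$-inlets are false, so every active thread is now true. The $\s Y$-inlets are false too. To see that $E$ is true, it remains to show that no $o_k$ is wired to an exit.

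Suppose $o_n$ is. Then $o_0,\ldots,o_n$ are distinct, because a repetition would make the walk periodic and it would never reach an exit. They lie in active threads, so $n+1\leq N$. Let $w_0,\ldots,w_N$ witness deepness. The $\s S$-outlet contains a mark whose site is at $w_0$, so $u_0$ passes through $w_0$. If $u_k$ passes through $w_k$ and $k<N$, then $m(o_k)$ contains a mark whose site is an inlet at $w_{k+1}$. Hence $o_k$ can be wired only to an inlet of a thread of $L$ through $w_{k+1}$. By induction this applies to $o_n$, which therefore is not wired to an exit.
\end{proof}

\begin{theorem}\label{branching}
The set of b-valid propositional sequents over general letters is $\Pi^0_2$-hard. Hence neither this set, nor the set of uniformly valid propositional formulas over general letters in the signature $\{\neg,\wedge,\vee,\sqcap,\sqcup,\brec,\cobrec\}$, is recursively enumerable.
\end{theorem}

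\begin{proof}
By Lemmas \ref{ladder} and \ref{noladder}, $X_{\cal C}$ is b-valid iff $\out({\cal C})=\infty$. Its branching reading is a formula of the stated signature.
\end{proof}

The dfb-valid sequents are recursively enumerable by Theorem \ref{main}. So, unlike in the elementary case, some b-valid sequents are not dfb-valid.

\section{Nested recurrences}

The other way to extend $\cltw$ is to keep its atoms and allow recurrences inside formulas. Here we can determine the complexity exactly. By the {\bf full language} we mean our first-order language with $\brec,\cobrec,\parrec,\coparrec$ added. In this section it is essential that the set of individuals may be uncountable, as has been standard since \cite{lbcs}.

A {\bf $\Pi^2_1$ sentence} has the form $\forall{\cal X}\,\psi$. Here $\cal X$ ranges over sets of sets of natural numbers, and $\psi$ is a formula of second-order arithmetic that may also contain atoms ${\cal X}(Z)$.

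\begin{theorem}\label{third}
The set of uniformly valid closed formulas of the full language is many-one equivalent to the set of true $\Pi^2_1$ sentences. Hardness holds already for formulas $G\bred F$ without general letters, where $F$ is classical and the only recurrence in $G$ is one occurrence of $\cobrec$.
\end{theorem}

\begin{proof}
{\em Lower bound.} We use the arithmetical function letters and elementary letters $\mathit{num}$, $\in$ and $r$. An individual $z$ {\em represents} the set of those $x$ that satisfy $\mathit{num}(x)\wedge x\in z$. Let $\mathit{Ax}$ be the conjunction of the following classical sentences:
\begin{itemize}
\item $\mathit{num}$ contains $0$ and is closed under successor, $+$ and $\times$;
\item on $\mathit{num}$, successor is injective and omits $0$, and $+,\times$ obey their recursion equations;
\item every represented set that contains $0$ and is closed under successor is all of $\mathit{num}$;
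\item individuals that represent the same set agree on $r$.
\end{itemize}
Given $\forall{\cal X}\,\psi$, form $\psi^\circ$ by relativizing number quantifiers to $\mathit{num}$, letting set variables range over all individuals, and replacing $\cal X$ by $r$. Put
\[G\ =\ \exists z\,\forall x\Bigl(\mathit{num}(x)\rightarrow\cobrec\,\Chex y\bigl(x=y\wedge(x\in z\sqcap x\notin z)\bigr)\Bigr).\]
We show that $G\bred(\mathit{Ax}\rightarrow\psi^\circ)$ is uniformly valid iff $\forall{\cal X}\,\psi$ is true. In this game the machine builds the outer tree, of $\brec G$, and resolves $\sqcap$. The environment builds the inner trees, of $\cobrec$, and chooses $y$.

Suppose the sentence is true. In round $n\geq1$, the machine replicates until all outer leaves have length $n$. It then inspects each outer leaf $w$, and each inner leaf of $w$ in which the environment has chosen a constant $c<n$ and $\sqcap$ is unresolved. There it chooses $x\in z$ if the bit $w(c)$ is $1$, and $x\notin z$ otherwise.

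Consider a legal run in which all outer threads and $\mathit{Ax}$ are true. Let $S$ be any subset of $\mathit{num}$. Take the outer thread $u$ with $u(c)=1$ iff $c$ denotes an element of $S$. Let $z$ witness the truth of $G$ in $u$. For each $x$ in $\mathit{num}$, some inner thread is true. In that thread the environment has chosen a name $c$ of $x$, and the machine has chosen according to $u(c)$. So $x\in z$ holds iff $x\in S$. Thus every subset of $\mathit{num}$ is represented. By Dedekind's categoricity theorem, $\mathit{num}$ is a copy of the natural numbers, and $r$ defines a set of sets of them. Hence $\psi^\circ$ is true, and the machine wins.

Suppose $\psi$ fails for some $\cal X$. Take as individuals the natural numbers and, separately, all sets of them. Let $c$ denote the number $c$, and give $\mathit{num}$, $\in$ and the operations their standard meanings, extending the operations arbitrarily to sets. Let $r$ hold of the individuals that represent members of $\cal X$. Then $\mathit{Ax}\rightarrow\psi^\circ$ is false.

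The environment makes all its moves at the outer root. For $c=0,1,\ldots$, it replicates the inner leaf $1^c$ and chooses $c$ in the inner leaf $1^c0$. Given an outer thread, let $z$ be the set of those $c$ for which the machine chose $x\in z$ in its inner leaf $1^c0$. For $x=c$, that inner leaf is true, whether or not the machine made a choice there. So every outer thread is true, and the machine loses.

\medskip
{\em Upper bound.} Suppose a machine loses a run of a formula $F$ under some interpretation. If the run is illegal, it remains so after the set of individuals is restricted, since legality does not depend on individuals. If it is legal, its outcome is the truth value of an infinitary sentence. In this sentence general atoms are read as their values, and recurrences become conjunctions and disjunctions over threads or copies. It has at most continuum many subformulas, each with finitely many free variables. Close the denotations of the constants under the functions and under Skolem functions for these subformulas. This gives an interpretation of size at most continuum under which the run is still lost.

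Such an interpretation, restricted to the letters of $F$, can be coded by one set $\cal X$ of sets of numbers. Runs and threads are coded by sets of numbers. By recursion on $F$, we can therefore write a formula $\varphi_F(n,{\cal X})$ of second-order arithmetic which says: if $\cal X$ codes an interpretation, then every run generated by the $n$th machine is won under it. Uniform validity of $F$ is then $\exists n\,\forall{\cal X}\,\varphi_F(n,{\cal X})$. By countable choice, this is equivalent to $\forall{\cal X}\,\exists n\,\varphi_F(n,{\cal X}_n)$, where ${\cal X}_n$ is the $n$th section of $\cal X$. This is a $\Pi^2_1$ sentence, obtained effectively from $F$.
\end{proof}

\begin{corollary}
There is a formula without general letters that is uniformly valid iff the continuum hypothesis fails.
\end{corollary}

\begin{proof}
The continuum hypothesis says that some $\cal X$ codes a well-ordering of the sets of natural numbers whose proper initial segments are all countable. Its negation is therefore a $\Pi^2_1$ sentence, to which the lower bound construction applies.
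\end{proof}

\begin{thebibliography}{99}

\bibitem{Bla92} A. Blass. {\em A game semantics for linear logic}. {\bf Annals of Pure and Applied Logic} 56 (1992), pp. 183--220.

\bibitem{Jap03} G. Japaridze. {\em Introduction to computability logic}. {\bf Annals of Pure and Applied Logic} 123 (2003), pp. 1--99.

\bibitem{Japtocl2} G. Japaridze. {\em Propositional computability logic II}. {\bf ACM Transactions on Computational Logic} 7 (2006), pp. 331--362.

\bibitem{Japtcs2} G. Japaridze. {\em From truth to computability II}. {\bf Theoretical Computer Science} 379 (2007), pp. 20--52.

\bibitem{Japfin} G. Japaridze. {\em In the beginning was game semantics}. In: {\bf Games: Unifying Logic, Language, and Philosophy}. Springer, 2009, pp. 249--350.

\bibitem{Japtowards} G. Japaridze. {\em Towards applied theories based on computability logic}. {\bf Journal of Symbolic Logic} 75 (2010), pp. 565--601. arXiv:0805.3521.

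\bibitem{lbcs} G. Japaridze. {\em A logical basis for constructive systems}. {\bf Journal of Logic and Computation} 22 (2012), pp. 605--642. arXiv:1003.0425.

\bibitem{face} G. Japaridze. {\em A new face of the branching recurrence of computability logic}. {\bf Applied Mathematics Letters} 25 (2012), pp. 1585--1589.

\bibitem{Japsep} G. Japaridze. {\em Separating the basic logics of the basic recurrences}. {\bf Annals of Pure and Applied Logic} 163 (2012), pp. 377--389.

\bibitem{taming1} G. Japaridze. {\em The taming of recurrences in computability logic through cirquent calculus, Part I}. {\bf Archive for Mathematical Logic} 52 (2013), pp. 173--212.

\bibitem{taming2} G. Japaridze. {\em The taming of recurrences in computability logic through cirquent calculus, Part II}. {\bf Archive for Mathematical Logic} 52 (2013), pp. 213--259.

\bibitem{cl12} G. Japaridze. {\em On the system CL12 of computability logic}. {\bf Logical Methods in Computer Science} 11 (2015), paper 3:1, pp. 1--71.

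\bibitem{survey} G. Japaridze. {\em A survey of computability logic}. arXiv:1612.04513.

\bibitem{fund} G. Japaridze. {\em Fundamentals of computability logic 2020}. arXiv:1904.01431.

\bibitem{Kop} A. Kopylov. {\em Decidability of linear affine logic}. {\bf Information and Computation} 164 (2001), pp. 173--198.

\bibitem{LMSS} P. Lincoln, J. Mitchell, A. Scedrov and N. Shankar. {\em Decision problems for propositional linear logic}. {\bf Annals of Pure and Applied Logic} 56 (1992), pp. 239--311.

\bibitem{Minsky} M. Minsky. {\bf Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{Rogers} H. Rogers, Jr. {\bf Theory of Recursive Functions and Effective Computability}. McGraw-Hill, 1967.

\bibitem{Spa} S. Spadoni. {\em The fertile steppe: computability logic and the decidability of one of its fragments}. Thesis, University of Florence. arXiv:2503.05826.

\bibitem{XuLiu} W. Xu and S. Liu. {\em The parallel versus branching recurrences in computability logic}. arXiv:1107.2284.

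\end{thebibliography}
\end{document}
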